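\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\pO}{\partial\Omega}
\newcommand{\lsm}{\lesssim}
\newcommand{\eps}{\varepsilon}

\title[Regularity upgrade of pressure in domains]{The regularity upgrade of pressure in domains of optimal smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the whole space, the pressure of an incompressible Euler flow has twice as many derivatives as the velocity. We prove this on bounded domains in Besov, Triebel--Lizorkin and Sobolev spaces, and we determine how smooth the boundary has to be. If the velocity has $s$ derivatives in $L^{2q}$, the critical smoothness of the boundary is $1+|2s-\frac1q|$. In particular, for $s<\frac12$ a $C^s$ velocity has a $C^{2s}$ pressure on every $C^{1,2s}$ domain; previously $C^{2,1}$ was required. Counterexamples show that the exponent is sharp and settle its end-point.
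\end{abstract}
\maketitle

\section{Introduction}

Let $n\ge2$, and let $\Om\subset\R^n$ be a bounded connected open set with outer unit normal $\nu$. An ideal incompressible fluid in $\Om$ obeys
\begin{align}\label{euler}
\partial_tu+\nabla\cdot(u\otimes u)=-\nabla p,\qquad \nabla\cdot u=0,\qquad u\cdot\nu|_{\pO}=0.
\end{align}
We freeze time and ask how smooth $p$ is when $u$ is given. Call $u\in L^2(\Om)$ \emph{admissible} if $\int_\Om u\cdot\nabla\zeta=0$ for all $\zeta\in C^\infty(\overline\Om)$. For bounded $f$, let $Nf\in H^1(\Om)$ be the mean-zero solution of
\[
-\Delta Nf=f-\fint_\Om f,\qquad \partial_\nu Nf=0.
\]
Pairing \eqref{euler} with $\nabla Nf$ removes the time derivative and leaves
\begin{align}\label{def}
\int_\Om pf=\int_\Om u\otimes u:\nabla^2Nf,\qquad f\in C_c^\infty(\Om).
\end{align}
We take \eqref{def} as the definition of the mean-zero pressure. For smooth data it is the Neumann problem $-\Delta p=\partial_k\partial_l(u_ku_l)$, $\partial_\nu p=u\otimes u:\nabla\nu$. The weak solutions of \cite{DLS2} also satisfy \eqref{def}.

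Without a boundary, $p$ is twice as regular as $u$. In H\"older spaces this is due to Silvestre \cite{Si}; see also \cite{Is,Co,CD}. Colombo, De Rosa and Forcella \cite{CDF} treated Besov spaces on the torus for $1<q<\infty$. Li and Zhang \cite[Theorem 1.1]{LZ} proved on $\R^n$ that
\begin{equation}\label{lz}
\begin{aligned}
\|p\|_{W^{2s,q}}&\lsm\|u\|_{W^{s,2q}}^2,&&0\le s\le1,\ 1<q<\infty,\\
\|p\|_{\dot B^{2s}_{q,r}}&\lsm\|u\|^2_{\dot B^s_{2q,2r}},&&0<s<1,\ 1\le q,r\le\infty,
\end{aligned}
\end{equation}
and they left domains for future work.

On domains, the results known to us concern H\"older spaces. Bardos and Titi \cite{BT}, and Bardos, Boutros and Titi \cite{BBT}, obtained $p\in C^s$ for $u\in C^s$. De Rosa, Latocca and Stefani obtained the doubled exponent for $s>\frac12$ on $C^{2,2s-1}$ domains \cite{DLS1}, and for $s\le\frac12$ on $C^{2,1}$ domains \cite{DLS2}. They noted that the first hypothesis is forced by the boundary condition. They also pointed to rougher domains, and to Sobolev and Besov spaces, as possible extensions.

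We consider three families of pairs of spaces on $\Om$, each with an index $\rho$:
\[
\begin{array}{lllll}
\text{(B)}&X=B^s_{2q,2r},&Y=B^{2s}_{q,r},&0<s<1,\ 1\le q,r\le\infty,&\rho=r;\\[1mm]
\text{(F)}&X=F^s_{2q,2r},&Y=F^{2s}_{q,r},&0<s<1,\ 1\le q<\infty,\ 1\le r\le\infty,&\rho=q;\\[1mm]
\text{(W)}&X=W^{s,2q},&Y=W^{2s,q},&0\le s\le1,\ 1<q<\infty,&\rho=q.
\end{array}
\]
As in \cite{LZ}, $W^{s,q}$ is the Bessel potential space. We say that
\begin{align}\label{main}
\|p\|_{Y}\lsm\|u\|_X^2
\end{align}
\emph{holds on $\Om$} if, for every admissible $u\in X$, the right side of \eqref{def} converges absolutely and defines a function $p$ obeying \eqref{main}. Put
\[
\kappa=2s-\frac1q,\qquad
(q_*,\rho_*)=\begin{cases}(q,\rho),&\kappa>0,\\(q',\rho'),&\kappa<0,\end{cases}
\]
where primes denote conjugate exponents. Note that $-1<\kappa<2$. We write $\pO\in B^\sigma_{a,b}$ if $\pO$ is locally the graph of a function in $B^\sigma_{a,b}(\R^{n-1})$. The H\"older--Zygmund class is $\mathcal C^\sigma=B^\sigma_{\infty,\infty}$.

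\begin{thm}[Sharp smoothness of the boundary]\label{t1}
Let $(X,Y)$ be as in \textup{(B)}, \textup{(F)} or \textup{(W)}, and let $\sigma>0$. Then \eqref{main} holds on every bounded domain of class $\mathcal C^{1+\sigma}$ if and only if
\[
\sigma>|\kappa|,\qquad\text{or}\qquad\sigma=|\kappa|\ \text{ and }\ \rho_*=\infty.
\]
\end{thm}

\begin{rem*}
For $q=r=\infty$ we get $\|p\|_{\mathcal C^{2s}}\lsm\|u\|_{C^s}^2$ on $\mathcal C^{1+2s}$ domains for all $0<s<1$. For $s\le\frac12$ this lowers the hypothesis $C^{2,1}$ of \cite{DLS2} to the optimal one.
\end{rem*}

\begin{rem*}
The Onsager space lies on the line $\kappa=0$. Thus
$\|p\|_{B^{2/3}_{3/2,\infty}}\lsm\|u\|^2_{B^{1/3}_{3,\infty}}$
on every $C^{1,\eps}$ domain, for any $\eps>0$.
\end{rem*}

\begin{rem*}
For $q>1$ the proof also gives case (F) on $\R^n$. Taking $r=1$, it improves the target $W^{2s,q}$ in \eqref{lz} to the smaller space $F^{2s}_{q,1}$ when $0<s<1$.
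\end{rem*}

Theorem \ref{t1} follows from a result about each individual domain. Its second part says that regularity of the pressure forces regularity of the boundary.

\begin{thm}[Individual domains]\label{t2}
Let $\Om$ be a bounded $C^{1,\lambda}$ domain with $\max\{0,\frac\kappa2\}<\lambda<1$.
\begin{enumerate}
\item[(i)] The estimate \eqref{main} holds if $\kappa=0$. It also holds if $\kappa\ne0$ and $\pO\in B^{1+|\kappa|}_{m,\rho_*}$ for some $m\in[q_*,\infty]$ with $m|\kappa|>n-1$.
\item[(ii)] If $\kappa\neq0$ and \eqref{main} holds, then $\pO\in B^{1+|\kappa|}_{q_*,\rho_*}$.
\end{enumerate}
In particular, when $\kappa\ne0$ and $q_*|\kappa|>n-1$, \eqref{main} holds if and only if $\pO\in B^{1+|\kappa|}_{q_*,\rho_*}$.
\end{thm}

\begin{rem*}
The equivalence covers $q=\infty$, and also $q=1$ with $s<\frac12$. When $0<q_*|\kappa|\le n-1$, the conditions in (i) and (ii) agree in smoothness and in the fine index, but not in integrability. We do not close this gap. A similar dichotomy occurs for the multiplier conditions of linear elliptic theory \cite{MS}.
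\end{rem*}

The proof measures regularity by local oscillations and runs Campanato's iteration. Such an iteration was used to transfer Besov and Triebel--Lizorkin regularity in \cite{BDW}. In the interior we subtract a constant from $u$, as in \cite{Si}. At the boundary a constant field is not admissible. Lemma \ref{null} identifies the resulting defect as an affine pressure plus an error governed by the flatness of $\pO$. No normal coordinates are needed.

Section 2 contains notation and linear estimates. Theorem \ref{t2}(i) is proved in Section 3. Section 4 proves Theorem \ref{t2}(ii) and deduces the counterexamples for Theorem \ref{t1}.

\section{Preliminaries}

From now on $\Om$ is a bounded $C^{1,\lambda}$ domain with $0<\lambda<1$. We write
\[
\delta(x)=\operatorname{dist}(x,\pO),\qquad \Om(x,t)=\Om\cap B(x,t),\qquad t_j=2^{-j}.
\]
The radius $t_*>0$ is small and the integer $c$ is large; both depend only on $\Om$ and the exponents. The Newtonian kernel is $\Gamma$. A \emph{chart} is a system of rotated coordinates $x=(x',x_n)$ in which $\Om$ is locally $\{x_n>\psi(x')\}$.

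Fix a smooth field $\mathbf n$ transversal to $\pO$ and pointing inward. The map $(z,h)\mapsto z+h\mathbf n(z)$ is a bi-Lipschitz parametrisation of a collar of $\pO$, with $\delta\sim h$. Let $L_k$ be the layer $\{t_{k+1}<h\le t_k\}$.

Choose $\gamma\in(1,2)$ such that $n(1-\frac1\gamma)<2s$ if $0<s<1$, and $\gamma<q$ if $s\in\{0,1\}$. Then $X\subset L^{2\gamma}$. For $x\in\overline\Om$ and $k\in\{0,1\}$ define
\[
O_k^v(g;x,t)=\inf_{\deg\ell\le k}\Big(\fint_{\Om(x,t)}|g-\ell|^v\Big)^{1/v},\qquad O_k=O_k^1,
\]
where $\ell$ ranges over polynomials. For the velocity put
\[
\bar u(x,t)=\fint_{\Om(x,t)}u,\qquad U(x,t)=\Big(\fint_{\Om(x,t)}|u-\bar u(x,t)|^{2\gamma}\Big)^{1/2\gamma}.
\]
Up to a constant, these oscillations increase when the ball is replaced by a larger ball of comparable radius. We use this freely. Telescoping the best affine approximations gives
\begin{align}\label{tel}
\fint_{\Om(x,t_k)}|g|\lsm\|g\|_1+\sum_{0\le j\le k}O_1(g;x,t_j).
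\end{align}
Letting $k\to\infty$ bounds $|g(x)|$ almost everywhere.

We use the following standard characterisation. See \cite[Theorem 3.5.1]{Tr} for $\R^n$ and \cite{HW1,HW2} for Lipschitz domains; the case $a=\infty$ is the classical one of Campanato type.

\begin{lem}\label{osc}
Let $1\le a,b,v\le\infty$ and $\sigma<k+1$. On $\R^n$ or on a bounded Lipschitz domain,
\begin{align*}
\|g\|_{B^\sigma_{a,b}}&\sim\|g\|_a+\big\|\big(t_j^{-\sigma}\|O_k^v(g;\cdot,t_j)\|_{a}\big)_{j\ge0}\big\|_{l^b},
&&\sigma>n\big(\tfrac1a-\tfrac1v\big)_+,\\
\|g\|_{F^\sigma_{a,b}}&\sim\|g\|_a+\big\|\,\|(t_j^{-\sigma}O_k^v(g;\cdot,t_j))_{j\ge0}\|_{l^b}\big\|_{a},
&&\sigma>n\big(\tfrac1{\min(a,b)}-\tfrac1v\big)_+,
\end{align*}
where $a<\infty$ in the second line.
\end{lem}

\begin{lem}\label{trace}
In all three cases,
\begin{align*}
\big\|\big(t_j^{-\kappa/2}\|U(\cdot,t_j)\|_{L^{2q}(\pO)}\big)\big\|_{l^{2\rho}}&\lsm\|u\|_X,\\
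\big\|\big(t_j^{-\kappa}\|O_1(g;\cdot,t_j)\|_{L^q(\pO)}\big)\big\|_{l^\rho}&\lsm\|g\|_Y.
\end{align*}
\end{lem}

\begin{proof}
If $x=z+h\mathbf n(z)\in L_j$, then $U(z,t_j)\lsm U(x,t_{j-c})$. Hence
\[
t_j^{-\kappa/2}\|U(\cdot,t_j)\|_{L^{2q}(\pO)}\lsm\|t_j^{-s}U(\cdot,t_{j-c})\|_{L^{2q}(L_j)}.
\]
Case (B) now follows from Lemma \ref{osc}. In the other cases the layers are disjoint, so it suffices to bound $\sup_jt_j^{-s}U(\cdot,t_j)$ in $L^{2q}(\Om)$. For $0<s<1$ this is again Lemma \ref{osc}. For $s\in\{0,1\}$ use Poincar\'e's inequality and the maximal theorem. The second estimate is proved in the same way.
\end{proof}

Let $z\in\pO$ and $t\le t_*$. Suppose $v\in H^1(\Om(z,t))$ is a weak solution of $-\Delta v=f$ with $\partial_\nu v=g$ on $\pO\cap B(z,t)$. The Schauder estimate for the conormal problem \cite[Chapter 5]{Li} states that, on $\Om(z,t/2)$,
\begin{align}\label{sch}
\|\nabla v\|_\infty+t^\lambda[\nabla v]_{C^\lambda}\lsm t^{-1}O_0(v;z,t)+t\|f\|_\infty+\|g\|_\infty+t^\lambda[g]_{C^\lambda}.
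\end{align}
We need a refinement that sees the local flatness of the boundary. Let $\omega(y,t)$ be the oscillation of $\nu$ on $\pO\cap B(y,t)$, and set it to zero if this set is empty. Thus $\omega\lsm\min\{1,t^\lambda\}$.

\begin{lem}\label{flat}
Let $v$ be as above with $g=0$, and let $M=\|\nabla v\|_{L^\infty(\Om(z,t))}$. For $0<\theta\le\frac18$,
\[
O_1(v;z,\theta t)\lsm\theta^2O_1(v;z,t)+t\,\omega(z,t)M+t^2\|f\|_\infty,
\]
with a constant independent of $\theta$.
\end{lem}

\begin{proof}
Write $\omega=\omega(z,t)$ and $\eps=t\omega M+t^2\|f\|_\infty$. Choose coordinates with $z=0$ and $\nu(z)=-e_n$. For $|x'|<t/2$ the boundary is a graph $x_n=\phi(x')$ with $|\phi|+t|\nabla\phi|\lsm t\omega$.

In $B=B(0,t/2)$ the function $V(y)=v(y',|y_n|+\phi(y'))$ solves $-\Delta V=F+\nabla\cdot G$, where $|F|\le\|f\|_\infty$ and $|G|\lsm\omega M$. Subtracting Newtonian potentials, we obtain a harmonic $V_0$ with $|V-V_0|\lsm\eps$ in $B$.

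Let $\ell$ attain $O_1:=O_1(v;z,t)$. Then $|\nabla\ell|\lsm M$, so
\[
\fint_B|V_0(y)-\ell(y',|y_n|)|\,dy\lsm O_1+\eps.
\]
Test $V_0-\ell(y',|y_n|)$ against the Laplacian of a bump function on $B$. Only the kink contributes, and we get $t|\partial_n\ell|\lsm O_1+\eps$. So the harmonic function $V_0-\ell(y',0)$ has mean modulus $\lsm O_1+\eps$ on $B$.

Consequently the first-order Taylor polynomial $\ell_1$ of $V_0$ at $0$ satisfies $|V_0-\ell_1|\lsm\theta^2(O_1+\eps)$ on $B(0,2\theta t)$, and $|\nabla\ell_1|\lsm M+\eps/t$. Finally $v(x)=V(x',x_n-\phi(x'))$ and $|\nabla\ell_1||\phi|\lsm\eps$. Hence $|v-\ell_1|\lsm\theta^2O_1+\eps$ on $\Om(z,\theta t)$.
\end{proof}

Fix $\mu<1$ with $\mu>\max\{\lambda,-\kappa\}$ and $(1-\mu)\gamma'<1$. Define the weight
\[
w(y)=\delta(y)^{\mu-1}\sup_{t>0}t^{-\mu}\omega(y,t).
\]
Since $\omega(y,t)=0$ for $t\le\delta(y)$, we have
\begin{align}\label{w}
w\lsm\delta^{\lambda-1},\qquad w(\tilde y)\lsm w(y)\quad\text{if }|\tilde y-y|\lsm\delta(\tilde y).
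\end{align}

\begin{lem}\label{dual}
Let $|f|\le1$ and $\varphi=Nf$.
\begin{enumerate}
\item[(a)] We have $\|\varphi\|_{C^1(\overline\Om)}\lsm1$ and $|\nabla^2\varphi|\lsm G+w$ with $\|G\|_{\gamma'}\lsm1$.
\item[(b)] Suppose $f$ has mean zero and is supported in $\Om(z,t)$, where $z\in\pO$ and $8t\le t_*$. Then $|\nabla^2\varphi|\lsm G+tw$ on $\Om(z,t)$, with $\|G\|_{L^{\gamma'}(\Om(z,t))}\lsm t^{n/\gamma'}$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove (b). The energy identity and Poincar\'e's inequality on $\Om(z,t)$ give $\|\nabla\varphi\|_2\lsm t^{1+n/2}$. By \eqref{sch}, $|\nabla\varphi|\lsm t$ on $\Om(z,4t)$.

Let $y\in\Om(z,t)$ and let $z_y$ be a nearest boundary point. For $\delta(y)\le\tau\le2t$ we have
\[
\tau^{-\mu}\omega(z_y,\tau)\le\tau^{-\mu}\omega(y,2\tau)\lsm\delta(y)^{1-\mu}w(y).
\]
Put $E(\tau)=\tau^{-1-\mu}O_1(\varphi;z_y,\tau)$. For a small fixed $\theta$, Lemma \ref{flat} gives
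\[
E(\theta\tau)\le\tfrac12E(\tau)+C\big(t\,\delta(y)^{1-\mu}w(y)+t^{1-\mu}\big).
\]
Since $E(2t)\lsm t^{1-\mu}$, iteration yields $E(2\delta(y))\lsm t\,\delta(y)^{1-\mu}w(y)+t^{1-\mu}$.

The potential $\varphi_0=\Gamma*f$ satisfies $[\nabla\varphi_0]_{C^\mu}\lsm t^{1-\mu}$ and $\|\nabla^2\varphi_0\|_{\gamma'}\lsm t^{n/\gamma'}$. Since $\varphi-\varphi_0$ is harmonic,
\[
|\nabla^2(\varphi-\varphi_0)(y)|\lsm\delta(y)^{-2}O_1(\varphi-\varphi_0;y,\delta(y))\lsm(\delta(y)/t)^{\mu-1}+tw(y).
\]
Take $G=|\nabla^2\varphi_0|+(\delta/t)^{\mu-1}$. Part (a) follows from the same argument with $t\sim1$, together with interior estimates.
\end{proof}

Let $\mathcal X$ be the space of matrix fields with finite norm $\|S\|_\gamma+\|Sw\|_1$. For $S\in C_c^\infty(\Om)$ put $\mathcal PS=N(\partial_k\partial_lS_{kl})$. Then
\begin{align}\label{P}
\int_\Om(\mathcal PS)f=\int_\Om S:\nabla^2Nf,\qquad f\in L^\infty(\Om).
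\end{align}
By Lemma \ref{dual}(a) and density, $\mathcal P$ extends to a bounded map $\mathcal X\to L^1(\Om)$ satisfying \eqref{P}. Thus $p=\mathcal P(u\otimes u)$ whenever $u\otimes u\in\mathcal X$. If $S$ is supported in $\Om(z,t)$, then Lemma \ref{dual}(b) and duality give
\begin{align}\label{loc}
O_0(\mathcal PS;z,t)\lsm[S]_{z,t}:=\Big(\fint_{\Om(z,t)}|S|^\gamma\Big)^{1/\gamma}+t\fint_{\Om(z,t)}|S|w.
\end{align}

\section{Regularity of pressure}

In this section the hypotheses of Theorem \ref{t2}(i) are in force, and $u$ is admissible with $\|u\|_X=1$. For $0<s<1$, case (W) follows from (F) with $r=1$, because $W^{s,2q}=F^s_{2q,2}$ and $F^{2s}_{q,1}\subset W^{2s,q}$. So in case (W) we assume $s\in\{0,1\}$.

Fix $\lambda_0$ with $\max\{0,\frac\kappa2\}<\lambda_0<\lambda$. Use a finite atlas, and assign to each $z\in\pO$ a chart containing a ball of fixed size around $z$. Define
\[
\beta(z,t)=\inf_{\ell\text{ affine}}\Big(\fint_{|y'-z'|<t}|\nabla\psi-\ell|^\gamma dy'\Big)^{1/\gamma}\lsm t^\lambda,
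\]
\[
V(z,t)=t\fint_{\Om(z,t)}|u-\bar u(z,t)|^2w,\qquad
D=U^2+V+|\bar u|^2\,(t^{2\lambda_0}+\beta).
\]
The quantity $D(z,t)$ will be the source term in the iteration. Sequences below are indexed by sufficiently large $j$.

\begin{lem}\label{source}
We have $\|u\otimes u\|_{\mathcal X}\lsm1$ and $\big\|\big(t_j^{-\kappa}\|D(\cdot,t_j)\|_{L^q(\pO)}\big)\big\|_{l^\rho}\lsm1$.
\end{lem}

\begin{proof}
In Steps 1 and 2 all Lebesgue norms are taken on $\pO$. Put $\upsilon_j=\|U(\cdot,t_j)\|_{2q}$. By Lemma \ref{trace}, $(t_j^{-\kappa/2}\upsilon_j)\in l^{2\rho}$. This handles the term $U^2$.

Step 1. The term containing $\bar u$. By telescoping,
\[
|\bar u(z,t_j)|\lsm1+\sum_{0\le i\le j}U(z,t_i).
\]
If $\kappa\le0$, then $\|\bar u(\cdot,t_j)\|_{2q}^2\lsm j^2t_j^\kappa$. So this term contributes $O(j^2t_j^{\lambda_0})$, which is summable.

Let $\kappa>0$, and define $\tilde m$ by $\frac1{\tilde m}=\frac1q-\frac1m$. Since $U(z,t_i)\lsm U(y,t_{i-1})$ for $|y-z|<t_i$, we have
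\[
\|U(\cdot,t_i)\|_{2\tilde m}\lsm t_i^{-\frac{n-1}{2m}}\upsilon_{i-1}\lsm t_i^{\frac\kappa2-\frac{n-1}{2m}}.
\]
This is summable, so $\|\bar u(\cdot,t_j)\|_{2\tilde m}\lsm1$. By Lemma \ref{osc} in $\R^{n-1}$, the sequence $t_j^{-\kappa}\|\beta(\cdot,t_j)\|_m$ lies in $l^\rho$. H\"older's inequality and $2\lambda_0>\kappa$ finish this step.

Step 2. The term $V$. For $y\in\pO$ put
\[
w_k(y)=\sum_{i\in\mathbb Z,\,i\le k}2^{-\mu(k-i)}\omega(y,t_i).
\]
Then $t_kw(x)\lsm w_k(y)$ whenever $x\in L_k$ and $|x-y|\lsm t_k$. Split $\Om(z,t_j)$ into layers. On $L_k$, average over the balls of radius $\sim t_k$ centred at points $y\in\pO$, and telescope the means of $u$. This gives
\[
V(z,t_j)\lsm\sum_{k\ge j-c}t_j^{1-n}\int_{\pO\cap B(z,Ct_j)}w_k(y)\Big(\sum_{i=j-c}^kU(y,t_i)\Big)^2dS(y).
\]
By the inequalities of H\"older and Young, for any $a\in[q',\infty]$,
\begin{align}\label{V}
\|V(\cdot,t_j)\|_q\lsm t_j^{-\frac{n-1}a}\sum_{k\ge j-c}\|w_k\|_a\Big(\sum_{i=j-c}^k\upsilon_i\Big)^2.
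\end{align}

If $\kappa\ge0$, take $a=\infty$ and use $w_k\lsm t_k^\lambda$. We get $t_j^{-\kappa}\|V(\cdot,t_j)\|_q\lsm t_j^\lambda$.

If $\kappa<0$, take $a=m$. Lemma \ref{osc} with $v=\infty$ applies to $\nabla\psi$ because $m|\kappa|>n-1$. It shows that $(t_i^{\kappa}\|\omega(\cdot,t_i)\|_m)\in l^{\rho'}$. Since $\mu>|\kappa|$, also $(t_k^\kappa\|w_k\|_m)\in l^{\rho'}$. On the other hand, $\big(t_k^{-\kappa}(\sum_{0\le i\le k}\upsilon_i)^2\big)\in l^\rho$. So the sum in \eqref{V} is $O(1)$, and
\[
t_j^{-\kappa}\|V(\cdot,t_j)\|_q\lsm t_j^{|\kappa|-\frac{n-1}m}.
\]
In both cases the bound is summable in $j$.

Step 3. Integrating $V(z,t_j)$ over $z\in\pO$ for one fixed $j$, and using $w\in L^1$, gives $\int_\Om|u|^2w\lsm1$. Also $\|u\|_{2\gamma}\lsm1$.
\end{proof}

The next lemma is where incompressibility and tangency enter. Let $\mathcal T$ be the set of $\varphi\in C^1(\overline\Om)$ with $|\nabla^2\varphi|\lsm G+w$ for some $G\in L^{\gamma'}$.

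\begin{lem}\label{null}
For $z\in\pO$ and $t\le t_*$ there are a matrix field $S$ on $\Om(z,t)$ and a vector $b\in\R^n$ such that
\begin{align}\label{id}
\int_\Om u\otimes u:\nabla^2\varphi=\int_\Om S:\nabla^2\varphi+\int_\Om b\cdot\nabla\varphi
\end{align}
for all $\varphi\in\mathcal T$ supported in $B(z,t)$, and
\[
[S]_{z,t}+t^{1+\lambda_0}|b|\lsm D(z,t).
\]
\end{lem}

\begin{proof}
Work in the chart of $z$, and write $\bar u=\bar u(z,t)$. Set $a'=\bar u'$ and
\[
A(y)=(a',a'\cdot\nabla\psi(y')),\qquad a=A(z),\qquad \eta(y')=a'\cdot(\nabla\psi(y')-\nabla\psi(z')).
\]
Then $A=a+\eta e_n$, and $|\eta|\lsm t^\lambda|\bar u|$ for $|y'-z'|<t$.

Step 1. Two orthogonality relations. The substitution $y_n\mapsto y_n+\psi(y')$ turns $A\cdot\nabla$ into $a'\cdot\nabla'$. So for both $v=A$ and $v=u$,
\begin{align}\label{orth}
\int_\Om v\cdot\nabla\zeta=0
\end{align}
whenever $\zeta\in W^{1,\gamma'}(\Om)$ is supported in the chart.

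The identity persists if $\zeta$ is bounded and only $|\nabla\zeta|\lsm G+w$ with $G\in L^{\gamma'}$. To see this, apply it to $\zeta(\cdot+\eps e_n)$ and let $\eps\to0$. The part of $\nabla\zeta$ controlled by $G$ converges in $L^{\gamma'}$. The other part converges in measure and is dominated by $Cw$, by \eqref{w}, and $|v|w\in L^1$.

Step 2. The identity. Taking $\zeta=a\cdot\nabla\varphi$ in \eqref{orth} shows that $u\otimes a$, $a\otimes u$ and $A\otimes a$ integrate to zero against $\nabla^2\varphi$. Therefore
\begin{align}\label{first}
\int_\Om u\otimes u:\nabla^2\varphi=\int_\Om(u-a)\otimes(u-a):\nabla^2\varphi+\int_\Om\eta\,a\cdot\nabla\partial_n\varphi.
\end{align}
Let $\ell$ attain $\beta(z,t)$, and put $\eta_1=a'\cdot(\ell-\nabla\psi(z'))$. This is an affine function of $y'$, and $|\eta_1|+t|\nabla\eta_1|\lsm t^\lambda|\bar u|$ for $|y'-z'|<t$. We have
\[
\eta a=(\eta-\eta_1)a+\eta_1A-\eta_1\eta e_n.
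\]
Taking $v=A$ and $\zeta=\eta_1\partial_n\varphi$ in \eqref{orth} gives
\[
\int_\Om\eta_1A\cdot\nabla\partial_n\varphi=-(a'\cdot\nabla\eta_1)\int_\Om\partial_n\varphi.
\]
Hence \eqref{id} holds with
\[
S=(u-a)\otimes(u-a)+(\eta-\eta_1)\,e_n\otimes a-\eta\eta_1\,e_n\otimes e_n,\qquad b=-(a'\cdot\nabla\eta_1)e_n.
\]

Step 3. The bounds. Clearly $t|b|\lsm t^\lambda|\bar u|^2$. Next, $\bar u-a=\xi e_n$ for a scalar $\xi$, so $u-A=(u-\bar u)+(\xi-\eta)e_n$. Test \eqref{orth} with a nonnegative bump $\zeta$ on $B(z,t)$ that equals $1$ on $B(z,t/2)$. Since $|\int_\Om\partial_n\zeta|\sim t^{n-1}$, we obtain
\[
|\bar u-a|\lsm U(z,t)+t^\lambda|\bar u|.
\]
Finally, $w\lsm(y_n-\psi(y'))^{\lambda-1}$ is integrable in $y_n$. So for a function $F$ of $y'$ alone, $[F]_{z,t}\lsm(\fint_{|y'-z'|<t}|F|^\gamma)^{1/\gamma}$. It follows that
\[
[S]_{z,t}\lsm U^2+V+|\bar u|^2(t^{2\lambda}+\beta).\qedhere
\]
\end{proof}

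\begin{prop}\label{bdry}
We have $\big\|\big(t_j^{-\kappa}\|O_1(p;\cdot,t_j)\|_{L^q(\pO)}\big)\big\|_{l^\rho}\lsm1$.
\end{prop}

\begin{proof}
Fix $z\in\pO$ and $t\le t_*/8$. Take $S$ and $b$ from Lemma \ref{null}, extend $S$ by zero, and write
\[
p=\mathcal PS+b\cdot x+h.
\]

Step 1. We claim that $h$ is harmonic with zero Neumann data in $\Om(z,t/4)$, and that $|\nabla h|\lsm t^{-1}O_0(h;z,t)$ there.

Let $T=u\otimes u-S$, and let $\chi\in C_c^\infty(B(z,t))$ equal $1$ on $B(z,t/2)$. Put
\[
\Lambda(\varphi)=\int_\Om T:\nabla^2\big((1-\chi)\varphi\big)-\int_\Om b\cdot\nabla\big((1-\chi)\varphi\big).
\]
By \eqref{P}, and by \eqref{id} applied to $\chi Nf$, we have $\int hf=\Lambda(Nf)$ for bounded $f$ of mean zero. Applying \eqref{id} to $\chi$ gives $\Lambda(1)=0$.

Choose $T_k\in C_c^\infty(\Om)$ with $T_k\to T$ in $\mathcal X$. The corresponding functionals $\Lambda_k$ are bounded on $H^1(\Om)$. Let $h_k\in H^1(\Om)$ be the mean-zero solution of
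\[
\int_\Om\nabla h_k\cdot\nabla\zeta=\Lambda_k\Big(\zeta-\fint_\Om\zeta\Big),\qquad\zeta\in H^1(\Om).
\]
Then $\int h_kf=\Lambda_k(Nf)$. By Lemma \ref{dual}(a), $h_k\to h-\fint_\Om h$ in $L^1$. In $\Om(z,t/2)$ we have $\partial_\nu h_k=0$ and $\Delta h_k=\Lambda_k(1)/|\Om|\to0$. So \eqref{sch} gives convergence in $C^1$ on $\Om(z,t/4)$, and the claim follows.

Step 2. Iteration. We suppress $z$. By \eqref{loc} and Lemma \ref{flat}, for $\theta\le\frac1{32}$,
\begin{align*}
O_1(p;\theta t)&\lsm\theta^2O_1(p;t)+t^\lambda\big(O_0(p;t)+t|b|\big)+\theta^{-n}[S]_{z,t},\\
O_0(p;\theta t)&\lsm\theta\big(O_0(p;t)+t|b|\big)+\theta^{-n}[S]_{z,t}.
\end{align*}
Thus $\mathcal E(z,t)=O_1(p;z,t)+t^{\lambda_0}O_0(p;z,t)$ satisfies
\[
\mathcal E(z,\theta t)\le C\big(\theta^{1+\lambda_0}+t^{\lambda-\lambda_0}\big)\mathcal E(z,t)+C_\theta D(z,t).
\]
Note that $1+\lambda_0>2\lambda_0>\kappa$. Choose first $\theta=2^{-J}$ and then an upper bound on $t$, so that the factor in front of $\mathcal E(z,t)$ is at most $\frac12\theta^\kappa$. For large $j$, the numbers $E_j=t_j^{-\kappa}\|\mathcal E(\cdot,t_j)\|_{L^q(\pO)}$ then obey
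\[
E_{j+J}\le\tfrac12E_j+Ct_j^{-\kappa}\|D(\cdot,t_j)\|_{L^q(\pO)}.
\]
The finitely many initial terms are $\lsm\|p\|_1\lsm1$. Lemma \ref{source} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}\textup{(i)}]
Step 1. Interior balls. Let $B=B(x,t)\subset\Om$ and $v=(u-\bar u(x,t))1_B$. Since $\nabla\cdot u=0$, we have $-\Delta p=\partial_k\partial_l(v_kv_l)$ in $B$. So $p$ differs from $(-\Delta)^{-1}\partial_k\partial_l(v_kv_l)$ by a function harmonic in $B$. The Calder\'on--Zygmund inequality in $L^\gamma$ gives
\[
O_1(p;x,\theta t)\lsm\theta^2O_1(p;x,t)+\theta^{-n}U(x,t)^2,\qquad\theta\le\tfrac12.
\]
Iterating, for any $\sigma\in(0,2)$ and $t_j\le t_k\le\delta(x)$,
\begin{align}\label{int}
O_1(p;x,t_j)\lsm\sum_{i=k}^j2^{-\sigma(j-i)}U(x,t_i)^2+2^{-\sigma(j-k)}O_1(p;x,t_k).
\end{align}
On $\R^n$, \eqref{int} with $k=0$, Lemma \ref{osc} and the bound $\|p\|_q\lsm\|u\|_{2q}^2$ already prove the third remark after Theorem \ref{t1}.

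Step 2. Cases (B) and (F). Take $\sigma=2s+\eps<2$, and put
\[
m_k=t_k^{-\kappa}\|O_1(p;\cdot,t_{k-c})\|_{L^q(\pO)}.
\]
By Proposition \ref{bdry}, $\|(m_k)\|_{l^\rho}\lsm1$. For $x=z+h\mathbf n(z)\in L_k$ define
\[
H_j(x)=2^{-\eps(j-l)}t_l^{-2s}O_1(p;z,t_{l-c}),\qquad l=\min\{j,k\}.
\]
Outside the collar put $H_j=2^{-\eps j}$. Using \eqref{int} when $t_j\le\delta(x)$, and enlarging the ball otherwise, we find
\[
t_j^{-2s}O_1(p;x,t_j)\lsm\sum_{0\le i\le j}2^{-\eps(j-i)}\big(t_i^{-s}U(x,t_i)\big)^2+H_j(x).
\]
By Young's inequality for sequences and Lemma \ref{osc}, the sum is bounded in $l^r(L^q)$ in case (B), and in $L^q(l^r)$ in case (F). Moreover,
\[
\|H_j\|_{L^q(L_k)}\lsm\begin{cases}2^{-\eps(j-k)}m_k,&k\le j,\\2^{-(k-j)/q}m_j,&k>j.\end{cases}
\]
In case (B) this gives $\|H_j\|_q\lsm2^{-\eps j}+\sum_{k\le j}2^{-\eps(j-k)}m_k$, which lies in $l^r$. In case (F) it gives
\[
\Big\|\sum_jH_j\Big\|_{L^q(L_k)}\lsm\sum_{j\le k}2^{-(k-j)/q}m_j,
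\]
which lies in $l^q$. Finally \eqref{tel} bounds $\|p\|_q$, and Lemma \ref{osc} yields $\|p\|_Y\lsm1$.

Step 3. Case (W) with $s\in\{0,1\}$. Cover $\Om$ by balls $B$ of radius $r_B\sim\delta$, such that the balls $2B$ lie in $\Om$ and have bounded overlap. For $s=1$ we have $-\Delta p=\partial_ku_l\,\partial_lu_k$. Interior Calder\'on--Zygmund estimates give
\begin{align*}
\|p\|_{L^q(B)}&\lsm\|u\|_{L^{2q}(2B)}^2+|B|^{1/q}\fint_{2B}|p|&&(s=0),\\
\|\nabla^2p\|_{L^q(B)}&\lsm\|\nabla u\|_{L^{2q}(2B)}^2+|B|^{1/q}r_B^{-2}\inf_{\ell\text{ affine}}\fint_{2B}|p-\ell|&&(s=1).
\end{align*}
Take the $l^q$ sum of the last terms over the balls meeting $L_k$. For $s=0$ it is $\lsm t_k^{1/q}+\sum_{j\le k}2^{-(k-j)/q}m_j$, by \eqref{tel}. For $s=1$ it is $\lsm m_k$. Both sequences lie in $l^q$, so summing over all balls finishes the proof.
\end{proof}

\section{Counterexamples}

We first need enough test functions. Let $g\in C^\lambda(\pO)$. Since $|\nu(y)\cdot(x-y)|\lsm|x-y|^{1+\lambda}$ on $\pO$, Whitney's extension theorem \cite[Chapter VI, \S2]{St} applies to the jet $(0,g\nu)$. It gives a function $Eg\in C^{1,\lambda}(\overline\Om)\cap C^\infty(\Om)$ with
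\begin{equation}\label{whit}
\begin{gathered}
Eg=0\quad\text{and}\quad\nabla Eg=g\nu\quad\text{on }\pO,\\
\|Eg\|_{C^{1,\lambda}}+\|\delta^{1-\lambda}\nabla^2Eg\|_\infty\lsm\|g\|_{C^\lambda}.
\end{gathered}
\end{equation}
Let $\mathcal N$ be the set of $\varphi\in C^{1,\lambda}(\overline\Om)\cap C^2(\Om)$ with $\partial_\nu\varphi=0$ and $|\nabla^2\varphi|\lsm\delta^{\lambda-1}$.

\begin{lem}\label{approx}
For $\varphi\in\mathcal N$ there are bounded, mean-zero functions $f_\eps$, compactly supported in $\Om$, such that $\nabla Nf_\eps\to\nabla\varphi$ uniformly and $\nabla^2Nf_\eps\to\nabla^2\varphi$ in $L^1$. In particular, if $u$ and $p$ are bounded, then
\begin{align}\label{weak}
-\int_\Om p\,\Delta\varphi=\int_\Om u\otimes u:\nabla^2\varphi,\qquad\varphi\in\mathcal N.
\end{align}
\end{lem}

\begin{proof}
The function $f=-\Delta\varphi$ has mean zero. Let $f_\eps$ be $f1_{\{\delta>\eps\}}$, corrected by a multiple of a fixed interior bump so that it has mean zero. Put $g_\eps=f-f_\eps$ and fix $\lambda_1\in(0,\lambda)$. Then $|g_\eps|\le o(1)\delta^{\lambda_1-1}$.

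It follows that $\int_{\Om(x,\tau)}|g_\eps|\le o(1)\tau^{n-1+\lambda_1}$ for all balls, and that $g_\eps\to0$ in some $L^a$ with $a>1$. So $v_\eps=\Gamma*g_\eps$ tends to zero in $C^{1,\lambda_1}(\overline\Om)\cap W^{2,a}(\Om)$.

The function $\varphi-Nf_\eps-v_\eps$ is harmonic, and its Neumann data $-\partial_\nu v_\eps$ tend to zero in $C^{\lambda_1}$. By the energy estimate and \eqref{sch}, its gradient tends to zero in $C^{\lambda_1}$. Hence its Hessian is $o(1)\delta^{\lambda_1-1}$. Passing to the limit in \eqref{P} gives \eqref{weak}.
\end{proof}

In the two proofs below we work in an arbitrary chart. We let $\mathcal D\subset\R^{n-1}$ be a ball compactly contained in its base.

\begin{proof}[Proof of Theorem \ref{t2}\textup{(ii)}, case $\kappa>0$]
Step 1. The velocities. Use \eqref{whit} to choose $\Psi=Eg$ with $\nabla\Psi=(-\nabla\psi,1)$ on the part of $\pO$ above a neighbourhood of $\overline{\mathcal D}$. For $1\le i<n$ put
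\[
u^i=\partial_n\Psi\,e_i-\partial_i\Psi\,e_n.
\]
These fields are admissible because $\Psi|_{\pO}=0$. They belong to $C^\lambda(\overline\Om)$, and $u^i=e_i+\partial_i\psi\,e_n$ on that part of the boundary.

We have $|\nabla u^i|\lsm\delta^{\lambda-1}$, so $U(x,t)\lsm t(t+\delta(x))^{\lambda-1}$. Since $\lambda+\frac1{2q}>s$, it follows that $u^i\in X$. By hypothesis the pressures $p^i$ lie in $Y$. They also lie in $C^\lambda(\overline\Om)$, by part (i) with $q=r=\infty$ and $s=\lambda/2$.

Step 2. The test function. Fix $\zeta\in C_c^\infty(\R^{n-1})$ with $\int\zeta=0$. Let $z'\in\mathcal D$ and $z=(z',\psi(z'))$, and let $t$ be small. Let $\pi$ be the orthogonal projection onto the tangent plane at $z$. With $\vartheta\in C_c^\infty(\R)$ equal to $1$ near $0$, set
\[
Z(y)=\zeta\Big(\frac{(\pi y)'-z'}t\Big)\,\vartheta\Big(\frac{\nu(z)\cdot(y-z)}t\Big).
\]
On $\pO$ we have $g:=\partial_\nu Z=(\nu-\nu(z))\cdot\nabla Z$, so $\|g\|_{C^\lambda}\lsm t^{-1}$ and $g(z)=0$. Let $\chi$ be a cutoff at scale $t$ equal to $1$ near the support of $Z$. Put $\varphi=Z-\chi Eg$.

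Then $\varphi\in\mathcal N$ is supported in $B(z,Ct)$, and by \eqref{whit},
\[
|\nabla(\chi Eg)|\lsm t^{\lambda-1},\qquad\int_\Om|\nabla^2(\chi Eg)|\lsm t^{n-2+\lambda},\qquad\int_\Om|\nabla^2\varphi|\lsm t^{n-2}.
\]
Put $a=u^i(z)$, which is tangent at $z$. For $y\in\pO\cap B(z,Ct)$ we have $|\pi y-y|\lsm t^{1+\lambda}$, and therefore
\begin{align}\label{onb}
\varphi(y)=\zeta\Big(\frac{y'-z'}t\Big)+O(t^\lambda),\qquad
t\,a\cdot\nabla\varphi(y)=(\partial_i\zeta)\Big(\frac{y'-z'}t\Big)+O(t^\lambda).
\end{align}

Step 3. The two sides of \eqref{weak}. The identity \eqref{first} holds with $a'=e_i$, because the fields are bounded and $\varphi\in W^{2,1}(\Om)$. Here $\eta=\partial_i\psi(y')-\partial_i\psi(z')$, and $|u^i-a|+|\eta|\lsm t^\lambda$ on the support of $\varphi$. Integrating in $y_n$ and using \eqref{onb},
\[
\int_\Om u^i\otimes u^i:\nabla^2\varphi=-t^{n-2}\int\partial_i\psi(z'+ty')\,\partial_i\zeta(y')\,dy'+O(t^{n-2+2\lambda}).
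\]
For the left side, let $\ell$ attain $O_1(p^i;z,Ct)$. Then $|p^i-\ell|+t|\nabla\ell|\lsm t^\lambda$ on $\Om(z,Ct)$. So
\[
\Big|\int_\Om(p^i-\ell)\Delta\varphi\Big|\lsm t^{n-2}\big(O_1(p^i;z,Ct)+t^{2\lambda}\big).
\]
Moreover, by Green's formula, \eqref{onb} and $\int\zeta=0$,
\[
\int_\Om\ell\,\Delta\varphi=-\int\varphi(y',\psi(y'))\,\nabla\ell\cdot(\nabla\psi(y'),-1)\,dy'=O(t^{n-2+2\lambda}).
\]
Summing over $i$ and integrating by parts, we arrive at
\begin{align}\label{low}
\Big|\int\psi(z'+ty')\,\Delta\zeta(y')\,dy'\Big|\lsm_\zeta t\sum_iO_1(p^i;z,Ct)+t^{1+2\lambda}.
\end{align}

Step 4. Conclusion. Choose a radial $K\in C_c^\infty(\R^{n-1})$ with $\int K=1$ and $\int|y'|^2K=0$. Then $K-2^{1-n}K(\cdot/2)=\Delta\zeta_0$ for some $\zeta_0\in C_c^\infty$ with $\int\zeta_0=0$. Put
\[
\psi_j(z')=\int\psi(z'+t_jy')\,\Delta\zeta_0(y')\,dy'.
\]
For large $j_0$, the function $\psi-\sum_{j\ge j_0}\psi_j$ is smooth on $\mathcal D$. Apply \eqref{low} to $\zeta_0$ and its derivatives. By Lemma \ref{trace} and $2\lambda>\kappa$,
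\[
\big(t_j^{k-1-\kappa}\|\nabla^k\psi_j\|_{L^q(\mathcal D)}\big)_j\in l^\rho,\qquad0\le k\le3.
\]
Since $B^{1+\kappa}_{q,\rho}=(L^q,W^{3,q})_{(1+\kappa)/3,\rho}$, we conclude that $\psi\in B^{1+\kappa}_{q,\rho}$ locally in $\mathcal D$.
\end{proof}

For $\kappa<0$ the obstruction comes from small vortices near the boundary. We use vortices which detect exactly one second derivative of a harmonic function.

\begin{lem}\label{blob}
Let $g\in C_c^\infty(B(0,1))$ be radial and nonzero. For $|e|=1$ put $v_e=(\Delta g)e-\nabla(e\cdot\nabla g)$. Then $\nabla\cdot v_e=0$, and there is $c_0>0$ such that
\[
\int v_e\otimes v_e:\nabla^2h=c_0\,\partial_e^2h(0)
\]
for every $h$ harmonic in $B(0,1)$.
\end{lem}

\begin{proof}
The left side is a quadratic form in $e$, and it depends on $h$ linearly and $O(n)$-equivariantly. The spaces $\mathcal H_k$ of homogeneous harmonic polynomials are irreducible and pairwise inequivalent. Quadratic forms constitute $\mathcal H_0\oplus\mathcal H_2$. By Schur's lemma the left side vanishes on $\mathcal H_k$ for $k\ge3$, so only the quadratic part of $h$ contributes.

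By symmetry, $\int v_e\otimes v_e=c_0\,e\otimes e+c_1I$. By Plancherel's theorem, $c_0$ is a positive multiple of
\[
\int_{\mathbb S^{n-1}}\big((1-\xi_1^2)^2-\xi_1^2\xi_2^2\big)\ge\int_{\mathbb S^{n-1}}(\xi_2^4-\xi_1^2\xi_2^2)>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}\textup{(ii)}, case $\kappa<0$]
Write $\alpha=-\kappa\in(0,1)$. Let $f$ be bounded, of mean zero, and compactly supported in $\Om$. Then $\varphi=Nf$ is harmonic near $\pO$.

Step 1. A bound on $\nabla^2\varphi$. Let $\mathcal W_k$ be the set of Whitney cubes of $\Om$ with side $t_k$, where $k$ is large. For each such cube $Q$, let $x_Q\in\overline Q$ attain $M_Q=\max_{\overline Q}|\nabla^2\varphi|$. Since $\nabla^2\varphi(x_Q)$ is symmetric and traceless, there is a unit vector $e_Q$ with $\partial_{e_Q}^2\varphi(x_Q)\gtrsim M_Q$.

Split the cubes into finitely many families, in each of which the cubes $\frac98Q$ are disjoint. For a finite subset of one family and numbers $b_Q\ge0$, put
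\[
u=\sum_k\sum_{Q\in\mathcal W_k}b_Q\,v_{e_Q}\Big(\frac{x-x_Q}{t_k/16}\Big).
\]
This field is admissible and is a sum of smooth atoms with disjoint supports. By Lemma \ref{blob}, \eqref{P}, \eqref{main} and the atomic estimate \cite{FJ} (trivial if $s=0$),
\[
\sum_Qb_Q^2|Q|M_Q\lsm\int_\Om pf\lsm_f\|u\|_X^2\lsm\Big\|\Big(t_k^{-2s}\Big\|\sum_{Q\in\mathcal W_k}b_Q^21_Q\Big\|_q\Big)\Big\|_{l^\rho}.
\]
By duality, $\big(t_k^{2s}\|\sum_{Q\in\mathcal W_k}M_Q1_Q\|_{q'}\big)\in l^{\rho'}$.

Step 2. The trace of $\nabla\varphi$. Define
\[
G_k(z')=t_k\sup\big\{|\nabla^2\varphi(x)|:\ |x'-z'|\le t_k,\ t_{k+1}\le x_n-\psi(x')\le t_k\big\}.
\]
Since $1-\frac1{q'}-2s=\alpha$, Step 1 gives $(t_k^{-\alpha}\|G_k\|_{L^{q'}})\in l^{\rho'}$ on a neighbourhood of $\overline{\mathcal D}$.

Let $\Phi(z')=\nabla\varphi(z',\psi(z'))$ and $|h|\le t_j$. Join the boundary points above $z'$ and $z'+h$ by moving up a distance $t_j$, then parallel to the graph, then down. This gives
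\[
|\Phi(z'+h)-\Phi(z')|\lsm\sum_{k\ge j}\big(G_k(z')+G_k(z'+h)\big).
\]
Consequently
\begin{align}\label{diff}
\Big(t_j^{-\alpha}\sup_{|h|\le t_j}\|\Phi(\cdot+h)-\Phi\|_{L^{q'}(\mathcal D)}\Big)\in l^{\rho'}.
\end{align}

Step 3. Recovering the boundary. For $i<n$ the function $x_i-E\nu_i$ lies in $\mathcal N$, and its gradient on $\pO$ is $e_i-\nu_i\nu$. The matrix $(\delta_{il}-\nu_i\nu_l)_{i,l<n}$ has determinant $\nu_n^2\gtrsim1$ in the chart. By Lemma \ref{approx}, there are functions $\varphi_i=Nf_i$ of the type considered above for which $(\partial_l\varphi_i)_{i,l<n}$ is uniformly invertible on this part of $\pO$. The Neumann condition reads
\[
\sum_{l<n}\partial_l\varphi_i\,\partial_l\psi=\partial_n\varphi_i,\qquad1\le i<n.
\]
Solving this system shows that $\nabla\psi$ also satisfies \eqref{diff}. Hence $\psi\in B^{1+\alpha}_{q',\rho'}$ locally in $\mathcal D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
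Suppose $\sigma>|\kappa|$, or $\sigma=|\kappa|$ and $\rho_*=\infty$. A $\mathcal C^{1+\sigma}$ domain is then $C^{1,\lambda}$ for some $\lambda\in(\max\{0,\frac\kappa2\},1)$. If $\kappa\ne0$, its boundary lies in $B^{1+|\kappa|}_{\infty,\rho_*}$. So Theorem \ref{t2}(i) applies with $m=\infty$.

In the remaining cases $\kappa\ne0$. Since the classes shrink as $\sigma$ grows, we may assume $|\kappa|/2<\sigma\le|\kappa|$. Take a bounded $\mathcal C^{1+\sigma}$ domain whose boundary contains a piece of the graph of
\[
\psi(x')=\sum_{j\ge1}2^{-j(1+\sigma)}\cos(2^jx_1).
\]
After multiplication by any nonzero cutoff, the Littlewood--Paley piece of $\psi$ at frequency $2^j$ has $L^{q_*}$ norm $\sim2^{-j(1+\sigma)}$ for large $j$. So $\psi$ is nowhere locally in $B^{1+|\kappa|}_{q_*,\rho_*}$. Theorem \ref{t2}(ii) was proved in every chart, and therefore \eqref{main} fails on this domain.
\end{proof}

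\begin{rem*}
Some lower bound on $\lambda$ is needed in Theorem \ref{t2}(ii). Let $n=2$, $q=r=\infty$ and $0<\lambda<s\le\frac12$. Take a $C^{1,\lambda}$ domain whose normal is $C^s$ on no arc. An admissible $u\in C^s$ must vanish on $\pO$, since otherwise $\nu=\pm u^\perp/|u|$ on some arc. Then $|\bar u(z,t)|\lsm t^s$, so $D\lsm t^{2s}$. Section 3 now applies with any $\lambda_0\in(0,\lambda)$, because $1+\lambda_0>\kappa$. Thus \eqref{main} holds although $\pO\notin\mathcal C^{1+2s}$.
\end{rem*}

\begin{thebibliography}{99}

\bibitem{BDW} A. Kh. Balci, L. Diening and M. Weimar, \emph{Higher order Calder\'on--Zygmund estimates for the $p$-Laplace equation}, J. Differential Equations 268 (2020).

\bibitem{BBT} C. Bardos, D. W. Boutros and E. S. Titi, \emph{H\"older regularity of the pressure for weak solutions of the 3D Euler equations in bounded domains}, arXiv:2304.01952.

\bibitem{BT} C. Bardos and E. S. Titi, \emph{$C^{0,\alpha}$ boundary regularity for the pressure in weak solutions of the 2d Euler equations}, Philos. Trans. Roy. Soc. A 380 (2022), 20210073.

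\bibitem{CD} M. Colombo and L. De Rosa, \emph{Regularity in time of H\"older solutions of Euler and hypodissipative Navier--Stokes equations}, SIAM J. Math. Anal. 52 (2020), 221--238.

\bibitem{CDF} M. Colombo, L. De Rosa and L. Forcella, \emph{Regularity results for rough solutions of the incompressible Euler equations via interpolation methods}, Nonlinearity 33 (2020); arXiv:1910.00902.

\bibitem{Co} P. Constantin, \emph{Local formulae for the hydrodynamic pressure and applications}, Russian Math. Surveys 69 (2014).

\bibitem{DLS1} L. De Rosa, M. Latocca and G. Stefani, \emph{On double H\"older regularity of the hydrodynamic pressure in bounded domains}, Calc. Var. Partial Differential Equations 62 (2023), Paper 85.

\bibitem{DLS2} L. De Rosa, M. Latocca and G. Stefani, \emph{Full double H\"older regularity of the pressure in bounded domains}, Int. Math. Res. Not. 2024, no. 3, 2511--2560.

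\bibitem{FJ} M. Frazier and B. Jawerth, \emph{Decomposition of Besov spaces}, Indiana Univ. Math. J. 34 (1985); and \emph{A discrete transform and decompositions of distribution spaces}, J. Funct. Anal. 93 (1990).

\bibitem{HW1} M. Hovemann and M. Weimar, \emph{Oscillations and differences in Triebel--Lizorkin--Morrey spaces}, arXiv:2306.15239.

\bibitem{HW2} M. Hovemann and M. Weimar, \emph{Oscillations and differences in Besov--Morrey and Besov-type spaces}, arXiv:2405.20662.

\bibitem{Is} P. Isett, \emph{Regularity in time along the coarse scale flow for the incompressible Euler equations}, arXiv:1307.0565.

\bibitem{LZ} D. Li and X. Zhang, \emph{A regularity upgrade of pressure}, arXiv:2106.11852.

\bibitem{Li} G. M. Lieberman, \emph{Oblique Derivative Problems for Elliptic Equations}, World Scientific, 2013.

\bibitem{MS} V. G. Maz'ya and T. O. Shaposhnikova, \emph{Theory of Sobolev Multipliers}, Springer, 2009.

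\bibitem{Si} L. Silvestre, \emph{A non obvious estimate for the pressure}, unpublished note.

\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{Tr} H. Triebel, \emph{Theory of Function Spaces II}, Birkh\"auser, 1992.

\end{thebibliography}
\end{document}
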